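\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{variant}[thm]{Variant}
\newtheorem{warning}[thm]{Warning}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{Sub}

\title{Permutation Stability Does Not Pass to Finite Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A group is stable in permutations if its approximate actions on
  finite sets are close to genuine actions, and flexibly stable if
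  this becomes true after adding a negligible number of points. In
  this paper we show that neither property passes from a subgroup of
  finite index to the whole group. More precisely, for every
  non-trivial finite group $F$ we construct a finitely generated,
  solvable, stable group $\Gamma$ and a semidirect product
  $\Gamma \rtimes F$ that is not flexibly stable. For $F = \Z/2$ we can
  take $\Gamma = (\Z/2)^{2} \wr \BS(1,2)$. There are two ingredients.
  We first prove that the wreath product of any finite abelian group
  with $\BS(1,2)$ is stable, by analysing its invariant random
  subgroups. We then show that flexible stability of a group
  $M \rtimes (P \times F)$, with $M$ abelian, is inherited by the
  quotient in which $M$ is replaced by its $F$-coinvariants. In our
  examples this quotient is not even residually finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
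This paper concerns the following kind of question: if some
permutations of a finite set satisfy the relations of a group at most
points, must they be close to permutations that satisfy these relations
everywhere? Groups for which the answer is yes are called
\emph{stable}. Interest in them comes from the study of sofic groups,
from property testing, and from the theory of invariant random
subgroups.

Our aim is to decide whether a finite extension of a stable group is
again stable. We will see that this fails for every non-trivial finite
quotient, already among solvable groups, and even if we only ask for the
extension to be stable in a weaker, ``flexible'' sense.

\subsection{Almost-actions and stability}
We begin with the definitions. For permutations $\alpha,\beta$ of a
non-empty finite set, let $d(\alpha,\beta)$ be the proportion of points
where they differ. An \emph{almost-action} of a countable group $\Gamma$
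is a sequence of maps $\phi_{n} \colon \Gamma \to \Sym(X_{n})$, with
$X_{n}$ finite and non-empty, such that
\[ d(\phi_{n}(gh), \phi_{n}(g)\phi_{n}(h)) \to 0 \]
for all $g,h \in \Gamma$. A \emph{correction} of it is a sequence of
actions $\rho_{n}$ of $\Gamma$ on finite sets $Y_{n} \supseteq X_{n}$
such that
\[ \frac{|\{x \in X_{n} : \rho_{n}(g)x \neq \phi_{n}(g)x\}|}{|X_{n}|}
  \to 0 \]
for all $g \in \Gamma$. The group $\Gamma$ is called
\begin{itemize}
\item \emph{stable} if every almost-action has a correction with
  $Y_{n} = X_{n}$,
\item \emph{flexibly stable} if every almost-action has a correction
  with $|Y_{n}|/|X_{n}| \to 1$,
\item \emph{very flexibly stable} if every almost-action has a
  correction.
\end{itemize}
The first notion is due to Glebsky and Rivera~\cite{GR} and to
Arzhantseva and P\u{a}unescu~\cite{AP}, who proved that finite groups
and finitely generated abelian groups, respectively, are stable. The
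other two were introduced by Becker and Lubotzky~\cite{BL}. Further
stable groups include the Baumslag--Solitar groups $\BS(1,n)$, by work
of Becker, Lubotzky, and Thom~\cite{BLT}, and wreath products of two
finitely generated abelian groups, by work of Levit and
Lubotzky~\cite{LevitLubotzky}. Surface groups are flexibly stable by a
theorem of Lazarovich, Levit, and Minsky~\cite{LLM}.

\subsection{Stability and finite extensions}
Suppose now that $\Gamma$ has finite index $k$ in a group $G$. The
question of how the stability of $\Gamma$ relates to that of $G$ goes
back at least to~\cite{BLT}. In two basic cases it is known that
stability passes from $\Gamma$ to $G$: virtually polycyclic groups are
stable~\cite{BLT}, and Lazarovich and Levit~\cite{LazarovichLevit} have
proved that virtually free groups are stable.

For general groups, Ioana~\cite{Ioana} has shown that \emph{very}
flexible stability passes from $\Gamma$ to $G$. One can see this using
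coinduction: if a $\Gamma$-set $Y$ corrects the restriction of an
almost-action of $G$, then the coinduced $G$-set contains an approximate
copy of that almost-action. However, this $G$-set has $|Y|^{k}$
elements, so we learn nothing about the two stronger notions. Our main
result shows that some growth in size is unavoidable:

\begin{thm}\label{thm:main}
  Let $F$ be a non-trivial finite group. Then there is a finitely
  generated solvable group $\Gamma$ with an action of $F$ such that
  \begin{enumerate}[(i)]
  \item $\Gamma$ is stable,
  \item $\Gamma \rtimes F$ is not flexibly stable.
  \end{enumerate}
  In particular, neither stability nor flexible stability passes from a
  subgroup of index two to the whole group.
\end{thm}

\begin{warning}
  Our examples are not finitely presented, and we do not settle the
  question for finitely presented groups.
\end{warning}

\subsection{Wreath products and coinvariants}
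Let us describe the example for $F = \Z/2$. We set
\[ P := \BS(1,2) = \langle a,s \mid sas^{-1} = a^{2} \rangle, \]
and let $M$ be the free left $\F_{2}[P]$-module on two generators $e$
and $f$. Then
\[ \Gamma := M \rtimes P \cong (\Z/2)^{2} \wr P \]
has an involution $\tau$ that fixes $P$ pointwise and acts on $M$ by
\[ \tau(e) = e, \qquad \tau(f) = f + (a-1)e. \]
That $\Gamma$ is stable is a special case of the following result, which
we prove in \S\ref{sec:irs}:

\begin{thm}\label{thm:wreath}
  For every finite abelian group $A$, the group $A \wr \BS(1,2)$ is
  stable.
\end{thm}

The closest earlier result is the theorem of Levit and
Lubotzky~\cite{LevitLubotzky} mentioned above, where the acting group is
abelian. We follow their strategy of combining the criterion
of~\cite{BLT} with a theorem of Weiss~\cite{Weiss} on F\o{}lner sets
that are transversals.

To see that $\Gamma \rtimes \langle \tau \rangle$ is unstable we use the
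next result, proved in \S\ref{sec:ext}:

\begin{thm}\label{thm:coinv}
  Let $Q$ be a countable group, $F$ a finite group, and $M$ a countable
  $\Z[Q \times F]$-module, with $F$-coinvariants $M_{F}$. If
  $M \rtimes (Q \times F)$ is flexibly stable, then so is
  $M_{F} \rtimes Q$.
\end{thm}

In our example the coinvariants have the permutation module
$\F_{2}[P/\langle a \rangle]$ as a summand. The subgroup
$\langle a \rangle$ is not closed in the profinite topology of $P$, and
so $M_{F} \rtimes P$ is not residually finite. For an amenable group
this rules out flexible stability.

\subsection{Notation}
All groups are countable, and all actions and modules are on the left.
\begin{itemize}
\item For an abelian group $A$ and a set $J$, we write $A^{(J)}$ for
  the group of finitely supported functions $J \to A$. If
  $J' \subseteq J$, we view $A^{(J')}$ as a subgroup of $A^{(J)}$.
\item The wreath product $A \wr Q$ is $A^{(Q)} \rtimes Q$, where $Q$
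  acts by left translation. Thus $qA^{(J)}q^{-1} = A^{(qJ)}$ for
  $q \in Q$ and $J \subseteq Q$.
\item A normal subgroup $Q_{0}$ of $Q$ gives a surjection
  $A \wr Q \to A \wr (Q/Q_{0})$, by summing functions over cosets. Its
  kernel is the normal closure of $Q_{0}$ in $A \wr Q$.
\item If $V$ is an abelian normal subgroup of a group $G$ and
  $g \in G$, we write $c_{g} \colon V \to V$ for the homomorphism
  \[ c_{g}(v) := v^{-1}gvg^{-1}. \]
  When $V$ is written additively, its image is $(g-1)V$.
\item The letter $P$ always denotes $\BS(1,2)$, with generators $a$ and
  $s$ as above. We have $P = B \rtimes \langle s \rangle$, where
  $B \cong \Z[1/2]$ is the normal closure of $a$. Here $a$ corresponds
  to $1$, and $s$ acts by multiplication by $2$.
\end{itemize}

\section{Invariant random subgroups of wreath products}\label{sec:irs}

\subsection{Invariant random subgroups and stability}
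In this subsection we state the two results from the literature on which
the proof of Theorem~\ref{thm:wreath} depends.

\begin{defn}
  Let $\Sub(\Gamma) \subseteq \{0,1\}^{\Gamma}$ be the compact space of
  subgroups of a group $\Gamma$. An \emph{invariant random subgroup} of
  $\Gamma$ is a Borel probability measure $\mu$ on $\Sub(\Gamma)$ that
  is invariant under conjugation. It is \emph{co-sofic} if it is a
  weak-$*$ limit of invariant random subgroups that are concentrated on
  subgroups of finite index.
\end{defn}

We will usually think of $\mu$ as the law of a random subgroup $H$. In
these terms, weak-$*$ convergence means that the law of $H \cap W$
converges for every finite subset $W$ of $\Gamma$.

\begin{thm}[{Becker--Lubotzky--Thom \cite[Theorem 1.3]{BLT}}]\label{thm:BLT}
  A finitely generated amenable group is stable if and only if all its
  invariant random subgroups are co-sofic.
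\end{thm}

\begin{remark}\label{rmk:reductions}
  We will use two standard reductions.
  \begin{enumerate}[(1)]
  \item The co-sofic invariant random subgroups form a closed convex
    set. By the Krein--Milman theorem, it is therefore enough to check
    the condition of Theorem~\ref{thm:BLT} for ergodic measures.
  \item Suppose $H$ almost surely contains a fixed normal subgroup $L$
    of $\Gamma$. Then $H/L$ is an invariant random subgroup of
    $\Gamma/L$, which is ergodic if $H$ is. If $H/L$ is co-sofic then so
    is $H$, since taking preimages is a continuous equivariant map
    $\Sub(\Gamma/L) \to \Sub(\Gamma)$ that preserves the index.
  \end{enumerate}
\end{remark}

\begin{thm}[Weiss \cite{Weiss}]\label{thm:weiss}
  Let $Q$ be a finitely generated, residually finite, amenable group.
  For every finite set $S \subseteq Q$ and every $\epsilon > 0$, there
  is a normal subgroup $Q_{0}$ of finite index with a transversal
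  $I \subseteq Q$ such that $qS \subseteq I$ for all but at most
  $\epsilon|I|$ elements $q \in I$.
\end{thm}

Another proof can be found in~\cite{AJN}. Since $Q_{0}$ is normal, the
left- and right-handed versions of this statement are interchanged by
replacing $I$ with $I^{-1}$.

\subsection{Commutators with abelian normal subgroups}
Our next goal is a general restriction on the elements that can occur in
an invariant random subgroup. Finiteness statements of this kind play a
similar role in the work of Bowen, Grigorchuk, and Kravchenko~\cite{BGK}
on lamplighter groups, and in~\cite{LevitLubotzky}.

\begin{lemma}\label{lem:finite}
  Let $H$ be an invariant random subgroup of $\Gamma$, and let $V$ be an
  abelian normal subgroup of $\Gamma$. Then almost surely the image of
  $c_{h}(V)$ in $V/(H \cap V)$ is finite for every $h \in H$.
\end{lemma}
\begin{proof}
  As $\Gamma$ is countable, we may fix $h \in \Gamma$. For a subgroup
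  $H$, set
  \[ V_{H} := c_{h}^{-1}(H \cap V). \]
  The image in question is isomorphic to $V/V_{H}$, so we must show that
  the Borel set
  \[ E := \{ H : h \in H \text{ and } [V : V_{H}] = \infty \} \]
  has measure zero for the law $\mu$ of $H$.

  Since $V$ is abelian, conjugating $H$ by an element $v \in V$ changes
  neither $H \cap V$ nor $V_{H}$. Moreover, we have
  $v^{-1}hv = c_{h}(v)h$. If $h \in H$, it follows that
  $h \in vHv^{-1}$ if and only if $v \in V_{H}$. Hence for every
  subgroup $H$ the set
  \[ S_{H} := \{ v \in V : vHv^{-1} \in E \} \]
  is either empty or a coset of a subgroup of infinite index in $V$.

  Choose a F\o{}lner sequence $(\Phi_{n})$ in $V$. The set $S_{H}$ has
  arbitrarily many pairwise disjoint translates, so the F\o{}lner
  condition gives $|S_{H} \cap \Phi_{n}|/|\Phi_{n}| \to 0$. Using the
  invariance of $\mu$ and dominated convergence, we get
  \[ \mu(E) = \int \frac{|S_{H} \cap \Phi_{n}|}{|\Phi_{n}|}\,d\mu(H)
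    \to 0, \]
  as required.
\end{proof}

\subsection{Approximation by finite quotients}
In this subsection we give a criterion for all invariant random
subgroups that lie in a given normal subgroup to be co-sofic, and then
apply it in two situations.

\begin{defn}\label{defn:model}
  Let $N$ be a normal subgroup of $\Gamma$, let $W \subseteq \Gamma$ be
  finite, and let $\epsilon > 0$. A \emph{$(W,\epsilon)$-model} for $N$
  consists of a surjection $\theta \colon \Gamma \to \bar{\Gamma}$ onto
  a finite group, a subgroup $N_{0} \subseteq N$, and a finite set
  $I \subseteq \Gamma$, such that
  \begin{enumerate}[(a)]
  \item $\theta$ maps $N_{0}$ isomorphically onto $\theta(N)$,
  \item $I$ maps bijectively onto $\bar{\Gamma}/\theta(N)$,
  \item $\theta(\gamma) \notin \theta(N)$ for all
    $\gamma \in W \setminus N$,
  \item $q(W \cap N)q^{-1} \subseteq N_{0}$ for all but at most
    $\epsilon|I|$ elements $q \in I$.
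  \end{enumerate}
\end{defn}

\begin{propn}\label{propn:model}
  Suppose $N$ has a $(W,\epsilon)$-model for all finite
  $W \subseteq \Gamma$ and all $\epsilon > 0$. Then every invariant
  random subgroup $H$ of $\Gamma$ that is almost surely contained in $N$
  is co-sofic.
\end{propn}
\begin{proof}
  Fix a $(W,\epsilon)$-model and put $\bar{H} := \theta(H \cap N_{0})$.
  Let $q$ be a uniformly random element of $I$, independent of $H$, and
  define
  \[ H' := \theta^{-1}\bigl(\theta(q)^{-1}\,\bar{H}\,\theta(q)\bigr). \]
  This is a random subgroup of finite index in $\Gamma$.

  We first check that its law is invariant. The law of $H \cap N_{0}$ is
  invariant under conjugation by $N_{0}$, so by (a) the law of $\bar{H}$
  is invariant under conjugation by $\theta(N)$. By (b), every element
  of $\bar{\Gamma}$ is uniquely of the form $n\,\theta(q')$ with
  $n \in \theta(N)$ and $q' \in I$. Thus $\theta(H')$ has the same law
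  as the conjugate of $\bar{H}$ by an independent, uniformly random
  element of $\bar{\Gamma}$, and this law is invariant.

  Now suppose $q$ satisfies the inclusion in (d). We claim that
  \[ H' \cap W = q^{-1}Hq \cap W. \]
  An element of $W \setminus N$ lies in neither side, by (c) and because
  $H \subseteq N$. For $\gamma \in W \cap N$, we have $\gamma \in H'$ if
  and only if $\theta(q\gamma q^{-1}) \in \theta(H \cap N_{0})$. Since
  $q\gamma q^{-1} \in N_{0}$ and $\theta$ is injective on $N_{0}$, this
  is equivalent to $q\gamma q^{-1} \in H$, which proves the claim.

  As $q^{-1}Hq$ has the same law as $H$, the laws of $H' \cap W$ and
  $H \cap W$ differ by at most $\epsilon$ in total variation. We
  conclude by letting $W$ exhaust $\Gamma$ and $\epsilon$ tend to zero.
\end{proof}

\begin{cor}\label{cor:base}
  Let $A$ be a finite abelian group and $Q$ a finitely generated,
  residually finite, amenable group. Then every invariant random
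  subgroup of $A \wr Q$ that is almost surely contained in $A^{(Q)}$ is
  co-sofic.
\end{cor}
\begin{proof}
  Let $W \subseteq A \wr Q$ be finite and let $0 < \epsilon < 1$. Choose
  a finite set $S \subseteq Q$ that contains the image of $W$ in $Q$, as
  well as the supports of all elements of $W \cap A^{(Q)}$. Take $Q_{0}$
  and $I$ as in Theorem~\ref{thm:weiss}, let $\theta$ be the surjection
  onto $A \wr (Q/Q_{0})$, and set $N_{0} := A^{(I)}$.

  Conditions (a) and (b) of Definition~\ref{defn:model} hold for
  $N = A^{(Q)}$ because $I$ is a transversal, and the inclusion in (d)
  holds whenever $qS \subseteq I$. For (c), note that there is at least
  one $q \in I$ with $qS \subseteq I$. If $1 \neq g \in S$, then $q$ and
  $qg$ are distinct elements of the transversal $I$, and so
  $g \notin Q_{0}$. We can thus apply Proposition~\ref{propn:model}.
\end{proof}

\begin{cor}\label{cor:cyclic}
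  Let $A$ be a finite abelian group, and let
  $Q = C \rtimes \langle s \rangle$ with $C$ finite and
  $\langle s \rangle$ infinite cyclic. Then every invariant random
  subgroup of $A \wr Q$ is co-sofic.
\end{cor}
\begin{proof}
  Write $M := A^{(Q)}$ and $N := M \rtimes C$, so that $N$ is normal in
  $A \wr Q$ with quotient $\langle s \rangle$. It suffices to consider
  an ergodic invariant random subgroup $H$. The event $H \subseteq N$ is
  invariant, and so has probability $0$ or $1$.

  Suppose first that it has probability $0$. Then almost surely $H$
  contains an element whose image $g \in Q$ lies outside $C$. The
  subgroup $\langle g \rangle$ has finite index in $Q$, and hence
  \[ M/(g-1)M \cong A^{(\langle g \rangle \backslash Q)} \]
  is finite. By Lemma~\ref{lem:finite}, the image of $(g-1)M$ in
  $M/(H \cap M)$ is also finite, so $H \cap M$ has finite index in $M$.
  The image of $H$ in $Q$ has finite index too, since it contains $g$.
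  Thus $H$ almost surely has finite index, and is in particular
  co-sofic.

  Now suppose that $H \subseteq N$ almost surely. We will construct a
  $(W,\epsilon)$-model for $N$. Let $\ell$ be a positive integer such
  that $s^{\ell}$ centralizes $C$, so that $\langle s^{\ell} \rangle$ is
  central in $Q$. Let $\theta$ be the surjection onto
  $A \wr (Q/\langle s^{\ell} \rangle)$, and set
  \[ I := \{1, s, \ldots, s^{\ell-1}\}, \qquad J := CI, \qquad
    N_{0} := A^{(J)} \rtimes C. \]
  Here $N_{0}$ is a subgroup since $CJ = J$. Condition (a) holds because
  $J$ is a transversal for $\langle s^{\ell} \rangle$ and $C$ embeds in
  $Q/\langle s^{\ell} \rangle$. The quotient of the target of $\theta$
  by $\theta(N)$ is $\langle s \rangle/\langle s^{\ell} \rangle$, which
  gives (b), and also (c) once $\ell$ is large. Finally, choose $r$ such
  that
  \[ W \cap N \subseteq A^{(J_{r})} \rtimes C, \qquad \text{where }
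    J_{r} := \bigcup_{|i| \leq r} Cs^{i}. \]
  Then $s^{j}(W \cap N)s^{-j} \subseteq N_{0}$ for
  $r \leq j < \ell - r$, so (d) holds if $\ell \geq 2r/\epsilon$. Since
  $\ell$ can be taken arbitrarily large, Proposition~\ref{propn:model}
  applies.
\end{proof}

\subsection{Wreath products over $\BS(1,2)$}
We now turn to the proof of Theorem~\ref{thm:wreath}. Throughout this
subsection we fix a finite abelian group $A$, and write
\[ M := A^{(P)}, \qquad \Gamma := M \rtimes P = A \wr P, \]
with projection $\pi \colon \Gamma \to P$. We will show that the two
corollaries above account for all ergodic invariant random subgroups:

\begin{propn}\label{propn:dichotomy}
  Let $H$ be an ergodic invariant random subgroup of $\Gamma$. Then one
  of the following holds:
  \begin{enumerate}[(1)]
  \item $H$ is almost surely contained in $M$.
  \item There is a subgroup $B_{0}$ of finite index in $B$, normal in
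    $P$, such that $H$ almost surely contains the kernel of
    $\Gamma \to A \wr (P/B_{0})$.
  \end{enumerate}
\end{propn}

To find $B_{0}$ we use the following construction.

\begin{notation}
  For a subgroup $H$ of $\Gamma$, let
  \[ D(H) := \{ x \in \pi(H) \cap B : (x-1)M \subseteq H \}. \]
  The group $\pi(H)$ acts on $M/(H \cap M)$, and $D(H)$ is the
  intersection of $B$ with the kernel of this action. In particular, it
  is a subgroup of $B$. The map $D$ is Borel, and it satisfies
  \begin{equation}\label{eq:equiv}
    D(\gamma H \gamma^{-1}) = \pi(\gamma)D(H)\pi(\gamma)^{-1}
  \end{equation}
  for all $\gamma \in \Gamma$.
\end{notation}

\begin{lemma}\label{lem:Dnontriv}
  Let $H$ be an invariant random subgroup of $\Gamma$ such that
  $\pi(H) \neq 1$ almost surely. Then $D(H) \neq 1$ almost surely.
\end{lemma}
\begin{proof}
  We first show that $\pi(H) \cap B \neq 1$. This is clear if
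  $\pi(H) \subseteq B$. Otherwise $\pi(H)$ contains an element
  $g \in Bs^{j}$ with $j \neq 0$. Then $c_{g}(B)$ corresponds to
  $(2^{j}-1)\Z[1/2]$, which is infinite. By Lemma~\ref{lem:finite},
  applied to the invariant random subgroup $\pi(H)$ of $P$, its image in
  $B/(\pi(H) \cap B)$ is almost surely finite. Hence $\pi(H) \cap B$ is
  non-trivial in this case too.

  Choose $1 \neq x \in \pi(H) \cap B$, and write
  $\bar{M} := M/(H \cap M)$. Applying Lemma~\ref{lem:finite} to $H$ and
  $M$, we see that the $x$-invariant subgroup $U := (x-1)\bar{M}$ is
  almost surely finite. There is thus some $k \geq 1$ such that $x^{k}$
  acts trivially on $U$. For $v \in \bar{M}$, the element
  $u := (x^{k}-1)v$ lies in $U$, and so $x^{kj}v = v + ju$ for all
  $j \geq 0$. It follows that $x^{k|U|}$ acts trivially on $\bar{M}$.
  This is a non-trivial element of $D(H)$, since $B$ is torsion-free.
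\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:dichotomy}]
  Suppose (1) fails. By ergodicity we then have $\pi(H) \neq 1$ almost
  surely, and hence $D(H) \neq 1$ almost surely by
  Lemma~\ref{lem:Dnontriv}.

  The non-zero subgroups of $\Z[1/2]$ are the groups $2^{j}m\Z$ and
  $m\Z[1/2]$, where $j \in \Z$ and $m$ is a positive odd integer. For
  fixed $m$, the infinitely many subgroups $2^{j}m\Z$ are permuted
  transitively by $\langle s \rangle$. By \eqref{eq:equiv} they all
  occur as $D(H)$ with the same probability, which must therefore be
  zero. The subgroups $m\Z[1/2]$, on the other hand, are normal in $P$.
  By ergodicity, $D(H)$ is thus almost surely equal to a fixed subgroup
  $D$ of this form.

  Let $n$ be the exponent of $A$. For $x \in D$ there is almost surely
  some $v \in M$ with $vx \in H$. We have $(vx)^{n} = v'x^{n}$, where
  \[ v' = (1 + x + \cdots + x^{n-1})v = \sum_{i=0}^{n-1}(x^{i}-1)v
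    \;\in\; (x-1)M \subseteq H; \]
  the second equality holds because $nv = 0$. Hence $x^{n} \in H$. This
  shows that $H$ almost surely contains
  \[ B_{0} := \{ x^{n} : x \in D \}, \]
  which corresponds to $nm\Z[1/2]$ and so is normal in $P$ and of finite
  index in $B$. Since the law of $H$ is invariant and $\Gamma$ is
  countable, $H$ almost surely contains every conjugate of $B_{0}$ in
  $\Gamma$. These conjugates generate the kernel of
  $\Gamma \to A \wr (P/B_{0})$, so (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
  The group $\Gamma$ is finitely generated and solvable, hence amenable.
  By Theorem~\ref{thm:BLT} and Remark~\ref{rmk:reductions}(1), it
  suffices to show that every ergodic invariant random subgroup $H$ is
  co-sofic.

  In case (1) of Proposition~\ref{propn:dichotomy} this follows from
  Corollary~\ref{cor:base}, since $P$ is finitely generated, solvable,
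  and residually finite. In case (2) we have
  \[ P/B_{0} \cong (B/B_{0}) \rtimes \langle s \rangle \]
  with $B/B_{0}$ finite, and so it follows from
  Corollary~\ref{cor:cyclic} and Remark~\ref{rmk:reductions}(2).
\end{proof}

\section{Finite extensions}\label{sec:ext}

\subsection{Flexible stability and coinvariants}
In this subsection we prove Theorem~\ref{thm:coinv}. Stability does not
pass to quotients in general, as free groups are stable. The difficulty
is that correcting an almost-action controls only finitely many elements
of the kernel at a time. In our situation the finitely many elements of
$F$ turn out to control the entire kernel, because of the following
finite counterpart of Lemma~\ref{lem:finite}.

\begin{lemma}\label{lem:half}
  Let $V$ be an abelian normal subgroup of $G$, let $g \in G$, and let
  $O$ be a $V$-orbit in a finite $G$-set. If $c_{g}(V)$ acts
  non-trivially on $O$, then $g$ moves at least half of the points of
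  $O$.
\end{lemma}
\begin{proof}
  We may assume that $g$ fixes a point $y \in O$. Let $K$ be the
  stabilizer of $y$ in $V$. As $V$ is abelian, $K$ acts trivially on
  $O$, and so $U := c_{g}^{-1}(K)$ is a proper subgroup of $V$. For
  $v \in V$ we have
  \[ v^{-1}gv \cdot y = c_{g}(v)g \cdot y = c_{g}(v) \cdot y, \]
  so $g$ fixes $vy$ if and only if $v \in U$. In particular
  $K \subseteq U$, and the number of points of $O$ fixed by $g$ is
  \[ [U : K] = \frac{|O|}{[V:U]} \leq \frac{|O|}{2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coinv}]
  Write $G := M \rtimes (Q \times F)$ and
  \[ L := \sum_{\sigma \in F} (\sigma-1)M, \]
  so that $L$ is normal in $G$ and $M_{F} = M/L$. Let
  $q \colon G \to M_{F} \rtimes Q$ be the surjection that kills $L$ and
  $F$.

  Given an almost-action
  $\phi_{n} \colon M_{F} \rtimes Q \to \Sym(X_{n})$, the maps
  $\phi_{n} \circ q$ form an almost-action of $G$. By assumption this has
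  a correction $\rho_{n}$ on sets $Y_{n} \supseteq X_{n}$ with
  $|Y_{n}|/|X_{n}| \to 1$. We have
  \[ d(\phi_{n}(1), \id) = d(\phi_{n}(1)^{2}, \phi_{n}(1)) \to 0. \]
  For $\sigma \in F$, the number $m_{n}(\sigma)$ of points of $Y_{n}$
  moved by $\rho_{n}(\sigma)$ is therefore $o(|Y_{n}|)$.

  Let $Z_{n} \subseteq Y_{n}$ be the set of points fixed by $L$. This is
  $G$-invariant, because $L$ is normal. If $O$ is an $M$-orbit in
  $Y_{n} \setminus Z_{n}$, then $c_{\sigma}(M) = (\sigma-1)M$ acts
  non-trivially on $O$ for some $\sigma \in F$. By Lemma~\ref{lem:half},
  this $\sigma$ moves at least half of the points of $O$. Summing over
  such orbits, we get
  \[ |Y_{n} \setminus Z_{n}| \leq 2\sum_{\sigma \in F} m_{n}(\sigma)
    = o(|Y_{n}|). \]

  Now let $M \rtimes Q$ act on $Y_{n}$ by $\rho_{n}$ on $Z_{n}$ and
  trivially on the complement. Then $L$ acts trivially, so we obtain an
  action $\rho'_{n}$ of $M_{F} \rtimes Q$. For $g \in M \rtimes Q$, the
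  permutations $\rho'_{n}(q(g))$ and $\rho_{n}(g)$ agree on $Z_{n}$.
  Thus $\rho'_{n}$ is a correction of $\phi_{n}$, which completes the
  proof.
\end{proof}

We will combine this with an observation of Glebsky and
Rivera~\cite{GR}, whose proof works equally well in the flexible
setting:

\begin{lemma}\label{lem:rf}
  A flexibly stable amenable group $\Lambda$ is residually finite.
\end{lemma}
\begin{proof}
  Let $(X_{n})$ be a left F\o{}lner sequence in $\Lambda$. For
  $g \in \Lambda$, extend left multiplication by $g$ from
  $X_{n} \cap g^{-1}X_{n}$ to a permutation $\phi_{n}(g)$ of $X_{n}$.
  This defines an almost-action such that $d(\phi_{n}(g), \id) \to 1$
  whenever $g \neq 1$. If $\rho_{n}$ is a correction, then for every
  $g \neq 1$ the permutation $\rho_{n}(g)$ is non-trivial for large $n$.
\end{proof}

\subsection{An unstable extension}
It remains to find an action of $F$ on a free module whose coinvariants
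give a group that is not residually finite.

\begin{construction}\label{const:module}
  Let $F$ be a non-trivial finite group. Choose an element $\tau \in F$
  of prime order $p$, and set $R := \F_{p}[P]$. On the free module
  $M_{0} := Re \oplus Rf$ we define an $R$-linear endomorphism by
  \[ e \mapsto e, \qquad f \mapsto f + (a-1)e. \]
  Its $j$th power takes $f$ to $f + j(a-1)e$, so it has order $p$ and
  defines an action of $\langle \tau \rangle$. Let
  \[ M := \F_{p}[F] \otimes_{\F_{p}[\langle \tau \rangle]} M_{0} \]
  be the induced module, in which we identify $M_{0}$ with
  $1 \otimes M_{0}$. This is a $\Z[P \times F]$-module that is free of
  rank $r := 2|F|/p$ over $R$. We put
  \[ \Gamma := M \rtimes P \cong (\Z/p)^{r} \wr P, \qquad
    G := M \rtimes (P \times F) \cong \Gamma \rtimes F. \]
\end{construction}

\begin{propn}\label{propn:notrf}
  For $M$ as in Construction~\ref{const:module}, the group
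  $M_{F} \rtimes P$ is not residually finite.
\end{propn}
\begin{proof}
  Since $M$ is induced from $M_{0}$ and $(\tau-1)M_{0} = R(a-1)e$, we
  have
  \[ M_{F} \cong M_{0}/R(a-1)e \cong \F_{p}[P/\langle a \rangle] \oplus R. \]
  Here the image $\bar{e}$ of $e$ corresponds to the trivial coset, so
  its stabilizer in $P$ is exactly $\langle a \rangle$. The element
  $b := s^{-1}as$ corresponds to $1/2 \in \Z[1/2]$, and so does not lie
  in $\langle a \rangle$. In $M_{F} \rtimes P$ the element $\bar{e}$
  therefore commutes with $a$, but not with $b$.

  Now consider any finite quotient of $M_{F} \rtimes P$. The images of
  $b$ and $a = b^{2}$ are conjugate, and so have the same order $k$,
  which is then odd. It follows that $b$ has the same image as
  $b^{k+1} = a^{(k+1)/2}$, and this commutes with $\bar{e}$. Thus the
  non-trivial element $b\bar{e}b^{-1}\bar{e}^{-1}$ is killed in every
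  finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Gamma$ and $G \cong \Gamma \rtimes F$ be as in
  Construction~\ref{const:module}. Then $\Gamma$ is finitely generated
  and solvable, and it is stable by Theorem~\ref{thm:wreath}. If $G$
  were flexibly stable, then by Theorem~\ref{thm:coinv} the solvable
  group $M_{F} \rtimes P$ would be flexibly stable too. It would then be
  residually finite by Lemma~\ref{lem:rf}, which contradicts
  Proposition~\ref{propn:notrf}.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:half} also applies to elements of $P$, so it may seem
  surprising that $\Gamma$ itself is stable. The reason is that an
  element $x \in P$ acts on $M \cong R^{r}$ by \emph{left}
  multiplication. The submodule generated by $(x-1)M$ then comes from a
  two-sided ideal, and dividing by it just replaces $R$ by the group
  ring of a quotient of $P$. The group $F$ instead acts by \emph{right}
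  multiplication with matrices over $R$, which lets us divide by a
  one-sided ideal such as $R(a-1)$.
\end{remark}

\begin{variant}
  The same construction works for any finitely presented module. Let
  $Q$ be a countable group, put $R := \F_{p}[Q]$, and let $N$ be the
  cokernel of an $R$-linear map $\partial \colon R^{j} \to R^{i}$. Then
  $\Z/p$ acts on $R^{i} \oplus R^{j}$ by
  \[ (u,v) \mapsto (u + \partial v, v), \]
  with coinvariants $N \oplus R^{j}$. Flexible stability passes to
  retracts, since we can pull back an almost-action along the retraction
  and then restrict a correction. By Theorem~\ref{thm:coinv}, flexible
  stability of
  \[ \bigl((\Z/p)^{i+j} \wr Q\bigr) \rtimes \Z/p \]
  therefore implies that of $N \rtimes Q$. In this sense the stability
  problem for finite extensions of the wreath products
  $(\Z/p)^{r} \wr Q$ is at least as hard as that for all the groups
  $N \rtimes Q$.
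\end{variant}

\end{document}
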